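\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Tarry's problem with a degree bound in each variable]
{The singular integral of Tarry's problem with a degree bound in each variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the singular integral of the multidimensional Tarry problem for
polynomials of degree at most $n_i$ in the $i$-th variable.
When $n=\max n_i$ is at least three, we prove that it converges exactly for
$p>1+\frac n2\prod(n_i+1)$, in any number of variables.
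The proof estimates the measure of the set of polynomials having a large
sublevel set.
\end{abstract}
\maketitle

The main terms produced by the circle method contain a singular integral,
and a basic problem is to decide when this integral converges. We consider it
for the systems of G.~I.~Arkhipov, V.~N.~Chubarikov and A.~A.~Karatsuba.
Given positive integers $n_1,\dots,n_r$, let $V$ be the space of real
polynomials in $x_1,\dots,x_r$ of degree at most $n_i$ in $x_i$, and let
$V_0\subset V$ consist of those without constant term. The singular integral
of Tarry's problem is
$$
\Theta(p)=\int_{V_0}|I(P)|^p\,dP,\qquad\textrm{where}\quad
I(P)=\int_{[0,1]^r}e^{2\pi iP(x)}\,dx .
$$
The infimum $p_0$ of the $p>0$ with $\Theta(p)<\infty$ is called its
convergence exponent. We put
$$
n=\max_i n_i,\qquad N=\dim V=\prod_{i=1}^r(n_i+1),\qquad K=\frac{nN}2 .
$$

In one variable, the problem of finding $p_0$ goes back to L.-K.~Hua
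\cite{Hua}. Arkhipov, Karatsuba and Chubarikov \cite{AKC} solved it in 1979,
with the answer $1+n(n+1)/2$, and raised the question in several variables.
For the space $V$ they obtained $p_0\le n(N-1)$, see
\cite[Chapter 1]{ACK}. Further bounds in several variables, and exact values
in special cases, are due to I.~A.~Ikromov \cite{Ik}, M.~A.~Chahkiev
\cite{Ch} and I.~Sh.~Jabbarov \cite{Ja}. The order of growth of the number of
solutions of the associated Diophantine systems was found by S.~Guo and
P.~Zorin-Kranich \cite{GZ}. There is a parallel problem in which the total
degree is bounded. It was solved in degree two by G.~Mockenhaupt \cite{Mo},
and in two variables by S.~Basu, S.~Guo, R.~Zhang and P.~Zorin-Kranich
\cite{BGZZ}.

Our result, Theorem \ref{main}, says that for $n\ge3$ and every $r$ the
integral $\Theta(p)$ is finite if and only if $p>K+1$. We do not settle the
case $n\le2$ in general; Remark \ref{small} records what we obtain there.

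The divergence comes from a classical example, in which the phase is nearly
constant on a thin slab parallel to a coordinate hyperplane. What is new is the
convergence. By the stationary set estimate of \cite{BGZZ}, it is enough to
bound the measure of the set of $P$ for which $\{|P|\le1\}$ is large. A
polynomial is determined by its restrictions to $n+1$ parallel hyperplanes,
which allows an induction on $r$. When the maximal degree is attained more than
once, this induction loses too much, because it lets the sublevel sets take
independent positions in the $n+1$ slices. In Theorem \ref{broad} we recover
the loss by testing the polynomial at three points of one additional slice.

\medskip
\noindent{\bf Notation:}
Spaces of polynomials carry the Lebesgue measure given by the coefficients, and
$|E|$ is the Lebesgue measure of a set $E$. We write $X\lesssim Y$ for
$X\le CY$, where $C$ may depend on $n_1,\dots,n_r$, on $p$, and on the auxiliary
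parameters $\varepsilon,A,A',\sigma,\sigma',\tau$. The parameters
$\sigma,\sigma',\tau$ are always negative powers of $2$. We number the
variables so that $n_r=n$, and write $x=(y,t)$ with $y=(x_1,\dots,x_{r-1})$.

\section{Oscillatory integrals and sublevel sets}

We first compare $I(P)$ with the size of the sets on which $P$ is nearly
constant, and describe the polynomials responsible for the exponent $K+1$.

\subsection{Stationary sets}

For $P\in V$ and $0<\mu\le1$ we set
\begin{align*}
S(P)&=\{x\in[0,1]^r:|P(x)|\le1\},\\
L(P)&=\sup_{c\in\RR}\bigl|\{x\in[0,1]^r:c\le P(x)\le c+1\}\bigr|,\\
M_V(\mu)&=\bigl|\{P\in V:|S(P)|\ge\mu\}\bigr| .
\end{align*}
If $c\le c'\le c+1$, then $S(P-c')$ contains the points of $[0,1]^r$ where
$c\le P\le c+1$. Integrating over the constant term gives
\begin{equation}\label{LM}
\bigl|\{P\in V_0:L(P)>\mu\}\bigr|\le M_V(\mu).
\end{equation}

\begin{prop}[{\cite[Theorem 1.1]{BGZZ}}]\label{stat}
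For all $P\in V$ we have $|I(P)|\lesssim L(P)$.
\end{prop}

A converse holds on average. The argument is that of
\cite[Section 1.1]{BGZZ}, where it is attributed to Hua and E.~M.~Stein.

\begin{lem}\label{converse}
If $p>N-1$, then $\int_{V_0}L(P)^p\,dP\lesssim\Theta(p)$.
\end{lem}

\begin{proof}
Take a Schwartz function $\psi\ge0$ with $\psi\ge1$ on $[0,1]$. Fourier
inversion gives
$$
L(P)\le\sup_c\int_{[0,1]^r}\psi(P(x)-c)\,dx
\le\int_\RR|\widehat\psi(s)|\,|I(sP)|\,ds .
$$
The norm of $P\mapsto I(sP)$ in $L^p(V_0)$ is
$|s|^{-(N-1)/p}\Theta(p)^{1/p}$. Since $(N-1)/p<1$, Minkowski's inequality
gives the result.
\end{proof}

\subsection{Thin slabs}

The following construction is the one variable example of \cite{AKC}, with
coefficients depending on $y$. We claim no novelty for it.

\begin{prop}\label{lower}
Assume $n\ge2$. For $0<\delta\le1/2$ we have
$$
\bigl|\{P\in V_0:L(P)\ge\delta\}\bigr|\gtrsim\delta^{-K-1}.
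$$
\end{prop}

\begin{proof}
Identify $V_0$ with $V/\RR$. For $a\in[0,1/2]$, let $\mathcal P_a$ be the set
of classes of the polynomials
$$
P=\sum_{\nu}\sum_{j=0}^nc_{\nu,j}\,y^\nu(t-a)^j\in V
\quad\textrm{with}\quad
|c_{\nu,j}|\le\frac{\delta^{-j}}{2N},\quad c_{0,n}\ge\frac{\delta^{-n}}{4N}.
$$
For such $P$ we have $|P|\le1/2$ on $[0,1]^{r-1}\times[a,a+\delta]$, so that
$L(P)\ge\delta$. Translation in $t$ preserves the measure on $V/\RR$, and each
$j$ occurs with $N/(n+1)$ values of $\nu$. Hence
$|\mathcal P_a|\gtrsim\delta^{-K}$.

The coefficient of $t^{n-1}$ in $P$, divided by that of $t^n$, is within
$2\delta$ of $-na$. Therefore the sets $\mathcal P_a$ with
$a\in3\delta\ZZ\cap[0,1/2]$ are disjoint, and there are at least $1/(6\delta)$
of them.
\end{proof}

\section{Broad sets and boxes}

A sublevel set which concentrates near a coordinate hyperplane can be enlarged
by rescaling one variable. The purpose of this section is to reduce the estimate
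of $M_V$ to sublevel sets which do not concentrate, and to slice those sets.

\subsection{Broad measure}

A \textbf{box} is a product $R\subset[0,1]^r$ of closed dyadic intervals. We
denote its side lengths by $\rho_i(R)$. The boxes with given side lengths tile
the cube, so for $0<\vartheta\le1$ and $\varepsilon>0$
\begin{equation}\label{count}
\sum_{R:\ |R|\ge\vartheta}|R|\le\bigl(1+\log_2(1/\vartheta)\bigr)^r
\lesssim\vartheta^{-\varepsilon}.
\end{equation}
Let $\ell_R:[0,1]^r\to R$ be the bijection which is affine and increasing in
each coordinate, and put $E^R=\ell_R^{-1}(E\cap R)$. Then
$S(P)^R=S(P\circ\ell_R)$. The map $P\mapsto P\circ\ell_R$ is triangular in the
monomial basis of $V$, and its determinant is
\begin{equation}\label{scaling}
\prod_{i=1}^r\rho_i(R)^{n_iN/2}\ge|R|^K .
\end{equation}

The next definition adapts the broad and narrow dichotomy of J.~Bourgain and
L.~Guth \cite{BG}, in the form given in \cite{Gu}.

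\begin{defn}
A \textbf{$\sigma$-slab} is a set $\{x:|x_i-c|\le\sigma/2\}$, for some $i$ and
some $c\in\RR$. For an integer $A\ge1$ and a measurable set $E\subset[0,1]^r$,
the \textbf{broad measure} of $E$ is
$$
b_{A,\sigma}(E)=\inf_Z|E\setminus Z|,
$$
where $Z$ runs over the unions of at most $A$ such slabs.
\end{defn}

The broad measure increases with $E$ and decreases with $A$. The function
$P\mapsto b_{A,\sigma}(S(P))$ is continuous at every non-constant $P$, so the
sets of polynomials considered below are measurable.

Every set is broad inside a suitable box. We find this box as in the two ends
reduction of T.~Wolff \cite{Wo}.

\begin{lem}\label{local}
Given $A$ and $\varepsilon>0$, there is $\sigma$ with the following property.
For every $\tau$ and every measurable $E\subset[0,1]^r$ with $|E|\ge\mu>0$,
there is a box $R$ with sides at most $\tau$ such that
$$
|R|\,b_{A,\sigma}(E^R)\ge\tfrac12(\tau^r\mu)^{1+\varepsilon}.
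$$
\end{lem}

\begin{proof}
Put $\eta=\varepsilon/(1+\varepsilon)$ and choose $\sigma$ with
$4A\sigma^\eta\le1$. Among the boxes with sides at most $\tau$, take $R$
maximising $|E\cap R|/|R|^\eta$. The maximum exists because this ratio is at
most $|R|^{1-\eta}$. Considering the cubes of side $\tau$, we see that it is at
least $\tau^r\mu$. Thus $|R|^{1-\eta}\ge\tau^r\mu$, and
$$
|E\cap R|\ge\tau^r\mu\,|R|^\eta\ge(\tau^r\mu)^{1+\varepsilon}.
$$
The intersection of a $\sigma$-slab with the cube is covered by two boxes of
measure $\sigma$. By maximality of $R$, each of them meets $E^R$ in measure at
most $\sigma^\eta|E^R|$. Therefore $b_{A,\sigma}(E^R)\ge|E^R|/2$, and
$|R|\,|E^R|=|E\cap R|$.
\end{proof}

\begin{defn}
A number $\gamma\ge0$ is \textbf{admissible} for $V$ if there is $A$ such that,
for all $\sigma$ and all $\varepsilon>0$,
$$
\bigl|\{P\in V:b_{A,\sigma}(S(P))\ge\theta\}\bigr|
\lesssim\theta^{-\gamma-\varepsilon}\qquad\textrm{for all }\theta>0 .
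$$
\end{defn}

The set on the left is empty for $\theta>1$. So the inequality remains true when
$\gamma$ or $A$ is increased.

\begin{exam}\label{one}
If $r=1$, then $0$ is admissible. Indeed $S(P)$ is a union of at most $n$
intervals. If $b_{n,\sigma}(S(P))>0$, one of them is longer than $\sigma$, and
Lagrange interpolation confines $P$ to a bounded subset of $V$ depending only on
$\sigma$.
\end{exam}

\begin{lem}\label{reduce}
If $\gamma$ is admissible for $V$, then for every $\varepsilon>0$
$$
M_V(\mu)\lesssim\mu^{-\max\{\gamma,K+1\}-\varepsilon}.
$$
\end{lem}

\begin{proof}
We may assume $\gamma\ge K+1$. Take $A$ from the definition, and $\sigma$ from
Lemma \ref{local}. Put $\vartheta=\frac12(2^{-r}\mu)^{1+\varepsilon}$. If
$|S(P)|\ge\mu$, there is a box $R$ with
$b_{A,\sigma}(S(P\circ\ell_R))\ge\vartheta/|R|$, and in particular
$|R|\ge\vartheta$. By \eqref{scaling} and \eqref{count},
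$$
M_V(\mu)\lesssim\sum_{|R|\ge\vartheta}|R|^{-K}
\Bigl(\frac\vartheta{|R|}\Bigr)^{-\gamma-\varepsilon}
\le\vartheta^{-\gamma-\varepsilon}\sum_{|R|\ge\vartheta}|R|
\lesssim\vartheta^{-\gamma-2\varepsilon}.
$$
As $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Slices}\label{slices}

When $r\ge2$, we denote by $W$ the space of polynomials in $y$ of degree at most
$n_i$ in $y_i$, and by $n',N',K'$ the numbers $n,N,K$ attached to $W$. Thus
$N=(n+1)N'$. For $E\subset[0,1]^r$ we write $E_t=\{y:(y,t)\in E\}$.

If $t_0,\dots,t_n\in\sigma\ZZ\cap[0,1]$ are distinct, then
$P\mapsto(P(\cdot,t_j))_j$ is an isomorphism from $V$ onto $W^{n+1}$. There are
only finitely many such maps for given $\sigma$. So for measurable sets
$G_j\subset W$,
\begin{equation}\label{product}
\bigl|\{P\in V:P(\cdot,t_j)\in G_j\textrm{ for }0\le j\le n\}\bigr|
\lesssim\prod_{j=0}^n|G_j| .
\end{equation}

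\begin{lem}\label{slice}
Assume $r\ge2$. There is an integer $A$, depending only on $V$, with the
following property. Suppose that $b_{A,\sigma}(S(P))\ge\theta>0$ and that $Z$ is
a union of at most $r(n+1)$ $\sigma$-slabs. Then there is
$t\in\sigma\ZZ\cap[0,1]$ such that
$$
\bigl|(S(P)\setminus Z)_t\bigr|\ge\theta/2 .
$$
\end{lem}

\begin{proof}
The sets $(S(P)\setminus Z)_t$ form finitely many semialgebraic families, whose
parameters are $t$, the coefficients of $P$, and the end points of the slabs.
By \cite{CLR}, the volume of the members of such a family is a function of the
parameters definable in the structure $\RR_{\mathrm{an},\exp}$, which is
o-minimal \cite{DMM}. Hence the number of connected components of
$$
T=\{t\in[0,1]:|(S(P)\setminus Z)_t|\ge\theta/2\}
$$
is bounded by an integer $A_0$ depending only on $V$. Put $A=A_0+r(n+1)$. If $T$
contained no multiple of $\sigma$, it would be covered by $A_0$ intervals of
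length $\sigma$. Removing from $S(P)$ the corresponding slabs together with $Z$
would leave a set of measure at most $\theta/2$, contrary to the hypothesis.
\end{proof}

Slicing alone gives a first bound, valid in all degrees.

\begin{prop}\label{crude}
For every $V$ and every $\varepsilon>0$,
$$
M_V(\mu)\lesssim\mu^{-K-N/(n+1)-\varepsilon}.
$$
Moreover, if $r\ge2$, then $N\bigl(\frac{n'}2+\frac1{n'+1}\bigr)$ is admissible
for $V$.
\end{prop}

\begin{proof}
We use induction on $r$. For $r=1$, apply Example \ref{one} and Lemma
\ref{reduce}. Let $r\ge2$, take $A$ from Lemma \ref{slice}, and suppose
$b_{A,\sigma}(S(P))\ge\theta$. Apply that lemma $n+1$ times, taking for $Z$ the
union of the slabs $|t-t_k|\le\sigma/2$ around the values already chosen. We get
distinct $t_0,\dots,t_n\in\sigma\ZZ\cap[0,1]$ with
$|S(P(\cdot,t_j))|\ge\theta/2$. By \eqref{product}, the set of such $P$ has
measure $\lesssim M_W(\theta/2)^{n+1}$. The induction hypothesis now gives the
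second assertion.

The function $m\mapsto\frac m2+\frac1{m+1}$ is increasing for $m\ge1$, and
$n'\le n$. So $K+N/(n+1)$ is admissible. This number is at least $K+1$, and
Lemma \ref{reduce} gives the first assertion.
\end{proof}

\section{Estimate of measures}

In this section $n\ge3$. We show that $K-1$ is admissible, so that broad
sublevel sets are rarer than the slabs of Proposition \ref{lower}.

\subsection{A determinant at three points}

Assume in this subsection that $r\ge2$ and $n'=n$. Then the set
$D=\{i<r:n_i=n\}$ is not empty. For a box $R\subset[0,1]^{r-1}$ we put
$$
\alpha(R)=\prod_{i\in D}\rho_i(R),
$$
so that $|R|\le\alpha(R)\le1$. We say that boxes are \textbf{separated} if any
two of their centres differ by at least $\sigma/4$ in every coordinate.

A polynomial which is bounded on a small box can be very large on a box
separated from it. We need this for three polynomials simultaneously.

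\begin{lem}\label{det}
Given $\sigma$, there is $\tau\le\sigma/8$ such that the following holds for
every $\sigma'$. Let $R_0,\dots,R_3$ be separated boxes with sides at most
$\tau$. Write $\alpha_j=\alpha(R_j)$ and assume
$\alpha_0\le\alpha_1\le\alpha_2\le\alpha_3$. Then there are $i\in D$ and
$h_0,h_1,h_2\in W$ such that:
\begin{enumerate}
\item for each $k$, we have $|h_k|\le1$ on one of the boxes $R_0,R_1,R_2$;
\item if the $i$-th coordinates of $z^0,z^1,z^2\in R_3$ differ pairwise by at
least $\sigma'\rho_i(R_3)/2$, then
$$
\bigl|\det\bigl(h_k(z^m)\bigr)_{0\le k,m\le2}\bigr|
\gtrsim(\alpha_0\alpha_1\alpha_2)^{-2}\alpha_3^{-3(n-3)}.
$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $c_j=(c_{j,l})_l$ be the centre of $R_j$, put $\rho_{j,l}=\rho_l(R_j)$, and
denote the absolute value of the determinant by $\Delta$. Since
$\tau\le\sigma/8$,
\begin{equation}\label{far}
|z_l-c_{j,l}|\ge\sigma/8\qquad\textrm{for }z\in R_3,\ j\le2,\ l<r .
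\end{equation}

Suppose first that $D$ has a single element $i$, so that $\alpha_j=\rho_{j,i}$.
Take
$$
h_k(y)=\Bigl(\frac{y_i-c_{k,i}}{\alpha_k}\Bigr)^n ,
$$
which is bounded by $1$ on $R_k$. The quotient
$$
F(s_0,s_1,s_2)=\frac{\det\bigl((s_m-c_{k,i})^n\bigr)}{\prod_{m<m'}(s_m-s_{m'})}
$$
is a polynomial in the $s_m$ and the $c_{k,i}$. On the diagonal it is, up to
sign, half of a Wronskian:
$$
|F(s,s,s)|=\frac{n^2(n-1)}2\prod_{k=0}^2|s-c_{k,i}|^{n-2}
\prod_{k<k'}|c_{k,i}-c_{k',i}| .
$$
For $s=c_{3,i}$ this is bounded below in terms of $\sigma$ and $n$. By uniform
continuity, the same is true of $|F(z^0_i,z^1_i,z^2_i)|$ when $\tau$ is small
enough in terms of $\sigma$ and $n$. Hence
$$
\Delta\gtrsim(\alpha_0\alpha_1\alpha_2)^{-n}\alpha_3^3
\ge(\alpha_0\alpha_1\alpha_2)^{-2}\alpha_3^{-3(n-2)+3},
$$
as required.

Suppose now that $D$ has at least two elements. Choose $i\in D$ maximising
$\rho_{0,i}\rho_{3,i}$. The product of these numbers over $D$ is
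$\alpha_0\alpha_3\le1$, so $\rho_{0,i}\rho_{3,i}\ge(\alpha_0\alpha_3)^{1/2}$.
Put
$$
v_l(y)=\frac{y_l-c_{0,l}}{\rho_{0,l}},\qquad
h_k=v_i^{\,n-2+k}\prod_{l\in D\setminus\{i\}}v_l^{\,n}\qquad(k=0,1,2).
$$
These polynomials lie in $W$ and are bounded by $1$ on $R_0$. As
$h_k=h_0v_i^k$, the Vandermonde formula and \eqref{far} give
\begin{align*}
\Delta&=\prod_{m=0}^2|h_0(z^m)|\prod_{m<m'}|v_i(z^m)-v_i(z^{m'})|\\
&\gtrsim\bigl(\alpha_0^{-n}\rho_{0,i}^2\bigr)^3
\Bigl(\frac{\rho_{3,i}}{\rho_{0,i}}\Bigr)^3
=\alpha_0^{-3n}(\rho_{0,i}\rho_{3,i})^3
\ge\alpha_0^{-6}\,\alpha_0^{-(3n-15/2)}\alpha_3^{3/2}.
\end{align*}
We have $\alpha_0^{-6}\ge(\alpha_0\alpha_1\alpha_2)^{-2}$. Since $3n-15/2>0$ and
$\alpha_0\le\alpha_3$, the product of the other two factors is at least
$\alpha_3^{-3(n-3)}$.
\end{proof}

\subsection{Polynomials with a broad sublevel set}

\begin{thm}\label{broad}
If $n\ge3$, then $K-1$ is admissible for $V$.
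\end{thm}

\begin{proof}
We use induction on $r$, the case $r=1$ being Example \ref{one}. Let $r\ge2$.
If $n'<n$, the admissible number given by Proposition \ref{crude} is at most
$$
N\Bigl(\frac{n-1}2+\frac1n\Bigr)\le K-\frac N6\le K-1,
$$
because $N\ge2(n+1)\ge8$.

From now on $n'=n$, so that $K=(n+1)K'$. By induction $K'-1$ is admissible for
$W$, with an integer $A'$ which we may take at least $2$. Let $A$ be given by
Lemma \ref{slice}. Fix $\sigma$, $\varepsilon>0$ and $0<\theta\le1$. Let
$\sigma'$ be given by Lemma \ref{local} for $A'$ and $\varepsilon$, and let
$\tau$ be given by Lemma \ref{det}. Put
$$
\vartheta=\tfrac12\bigl(\tau^{r-1}\theta/2\bigr)^{1+\varepsilon},
$$
and for a box $R\subset[0,1]^{r-1}$ define
$$
G(R)=\{Q\in W:|R|\,b_{A',\sigma'}(S(Q)^R)\ge\vartheta\}.
$$
This set is empty unless $|R|\ge\vartheta$. For $i\notin D$ we have
$n_iN'/2\le K'-N'/2\le K'-2$, since $N'\ge n+1\ge4$. So the determinant of
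$Q\mapsto Q\circ\ell_R$ on $W$ is at least $|R|^{K'}(\alpha(R)/|R|)^2$. The
induction hypothesis therefore gives
\begin{equation}\label{G}
|G(R)|\lesssim|R|^{2-K'}\alpha(R)^{-2}
\Bigl(\frac\vartheta{|R|}\Bigr)^{1-K'-\varepsilon}
\le\vartheta^{1-K'-\varepsilon}\,|R|\,\alpha(R)^{-2}.
\end{equation}

\smallskip
\noindent\emph{Choice of $n+2$ slices.}
Let $P\in V$ satisfy $b_{A,\sigma}(S(P))\ge\theta$. For $j=0,\dots,n+1$ we choose
successively $t_j\in\sigma\ZZ\cap[0,1]$ and a box $R_j$, with centre $c_j$. Let
$Z_j$ be the union of the slabs
$$
|t-t_k|\le\sigma/2\qquad\textrm{and}\qquad|y_i-c_{k,i}|\le\sigma/2
\qquad(k<j,\ i<r).
$$
There are at most $r(n+1)$ of them. By Lemma \ref{slice} there is $t_j$ such
that $E_j=(S(P)\setminus Z_j)_{t_j}$ has measure at least $\theta/2$. By Lemma
\ref{local} there is a box $R_j$, with sides at most $\tau$, such that
$|R_j|\,b_{A',\sigma'}(E_j^{R_j})\ge\vartheta$.

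The $t_j$ are distinct. Since $R_j$ meets $E_j$ and $\tau\le\sigma/8$, the boxes
$R_j$ are separated. Since $E_j\subset S(P(\cdot,t_j))$, the polynomial $P$
belongs to
$$
\mathcal A=\{P\in V:P(\cdot,t_j)\in G(R_j)\textrm{ for }0\le j\le n+1\}.
$$
We shall prove that, for any distinct $t_j\in\sigma\ZZ\cap[0,1]$ and any
separated boxes $R_j$ with sides at most $\tau$,
\begin{equation}\label{claim}
|\mathcal A|\lesssim\vartheta^{\,n-2-K-(n+1)\varepsilon}\prod_{j=0}^{n+1}|R_j| .
\end{equation}
Sum this over the boundedly many choices of the $t_j$, and over the boxes with
$|R_j|\ge\vartheta$. By \eqref{count} we obtain
$$
\bigl|\{P\in V:b_{A,\sigma}(S(P))\ge\theta\}\bigr|
\lesssim\vartheta^{\,n-2-K-(2n+3)\varepsilon}.
$$
This proves the theorem, since $n-2\ge1$ and $\varepsilon$ is arbitrary.

\smallskip
\noindent\emph{Averaging over a three dimensional space.}
To prove \eqref{claim}, renumber the slices so that the numbers
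$\alpha_j=\alpha(R_j)$ satisfy $\alpha_0\le\dots\le\alpha_{n+1}$. The additional
slice will be the one of index $3$. Put $J=\{0,\dots,n+1\}\setminus\{3\}$, and
for $j\in J$ let
$$
\lambda_j(t)=\prod_{k\in J\setminus\{j\}}\frac{t-t_k}{t_j-t_k}.
$$
This polynomial has degree $n$, and $|\lambda_j(t_3)|\ge\sigma^n$.

Apply Lemma \ref{det} to $R_0,\dots,R_3$. We get an index $i\in D$ and
polynomials $h_k$ with $|h_k|\le1$ on $R_{j(k)}$, where $j(k)\in\{0,1,2\}$. For
$u=(u_0,u_1,u_2)\in[-1,1]^3$ set
$$
H_u(y,t)=\sum_{k=0}^2u_k\,\lambda_{j(k)}(t)\,h_k(y)\in V .
$$
For every $j\in J$ we have $|H_u(\cdot,t_j)|\le3$ on $R_j$. Hence
$$
S\bigl((P+H_u)(\cdot,t_j)\bigr)\cap R_j\subset S\bigl(P(\cdot,t_j)/4\bigr)
\qquad(P\in V,\ j\in J).
$$
Consequently, if $P+H_u\in\mathcal A$, then $P\in\mathcal A^+$ and $u\in U(P)$,
where
\begin{align*}
\mathcal A^+&=\{P\in V:P(\cdot,t_j)/4\in G(R_j)\textrm{ for }j\in J\},\\
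U(P)&=\{u\in[-1,1]^3:(P+H_u)(\cdot,t_3)\in G(R_3)\}.
\end{align*}
By translation invariance and Fubini's theorem,
\begin{equation}\label{average}
8\,|\mathcal A|=\int_V\int_{[-1,1]^3}\mathbf 1_{\mathcal A}(P+H_u)\,du\,dP
\le|\mathcal A^+|\,\sup_P|U(P)| .
\end{equation}
The first factor is bounded by \eqref{product} and \eqref{G}. As $J$ contains
$n-2$ indices greater than $3$, we find
\begin{equation}\label{first}
|\mathcal A^+|\lesssim\vartheta^{\,n+1-K-(n+1)\varepsilon}\,
(\alpha_0\alpha_1\alpha_2)^{-2}\alpha_3^{-2(n-2)}\prod_{j\in J}|R_j| .
\end{equation}

\smallskip
\noindent\emph{The additional slice.}
Fix $P$. Let $\Omega$ be the set of triples $(z^0,z^1,z^2)$ of points of $R_3$
whose $i$-th coordinates differ pairwise by at least $\sigma'\rho_i(R_3)/2$. We
estimate in two ways the measure of
$$
X=\{(u,z^0,z^1,z^2)\in U(P)\times\Omega:
|(P+H_u)(z^m,t_3)|\le1\textrm{ for }m=0,1,2\}.
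$$
Take $u\in U(P)$ and put $Q=(P+H_u)(\cdot,t_3)$. Choose $z^0,z^1,z^2$ in turn in
$S(Q)\cap R_3$. At each step the condition defining $\Omega$ excludes the image
under $\ell_{R_3}$ of at most two $\sigma'$-slabs. Since $A'\ge2$ and
$Q\in G(R_3)$, a set of measure at least $\vartheta$ remains. Thus
$|X|\ge\vartheta^3|U(P)|$.

On the other hand, fix a triple in $\Omega$. The affine map
$u\mapsto((P+H_u)(z^m,t_3))_m$ has determinant
$\det(h_k(z^m))\prod_k\lambda_{j(k)}(t_3)$. By Lemma \ref{det}, the preimage of
$[-1,1]^3$ has measure $\lesssim(\alpha_0\alpha_1\alpha_2)^2\alpha_3^{3(n-3)}$.
Since $|\Omega|\le|R_3|^3\le|R_3|\,\alpha_3^2$, comparison of the two estimates
gives
\begin{equation}\label{second}
|U(P)|\lesssim\vartheta^{-3}\,|R_3|\,(\alpha_0\alpha_1\alpha_2)^2\alpha_3^{3n-7}.
\end{equation}

Insert \eqref{first} and \eqref{second} in \eqref{average}. The powers of
$\alpha_0\alpha_1\alpha_2$ cancel, and the remaining power of $\alpha_3$ is
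$\alpha_3^{n-3}\le1$. This proves \eqref{claim}.
\end{proof}

Theorem \ref{broad} and Lemma \ref{reduce} give the following bound. By
\eqref{LM} and Proposition \ref{lower}, the number $K+1$ in it cannot be
lowered.

\begin{cor}\label{sublevel}
If $n\ge3$, then $M_V(\mu)\lesssim\mu^{-K-1-\varepsilon}$ for every
$\varepsilon>0$.
\end{cor}

\section{Determining the exponent}

It remains to return from sublevel sets to the singular integral.

\begin{thm}\label{main}
Let $n_1,\dots,n_r$ be positive integers with $n=\max_in_i\ge3$, and let $p>0$.
The singular integral $\Theta(p)$ converges if and only if
$$
p>1+\frac n2\prod_{i=1}^r(n_i+1).
$$
\end{thm}

\begin{proof}
Since $L\le1$, we have
\begin{equation}\label{layer}
\int_{V_0}L(P)^p\,dP
=p\int_0^1\mu^{p-1}\bigl|\{P\in V_0:L(P)>\mu\}\bigr|\,d\mu .
\end{equation}
If $p>K+1$, the right-hand side is finite by \eqref{LM} and Corollary
\ref{sublevel}. Proposition \ref{stat} then shows that $\Theta(p)<\infty$.

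If $p=K+1$, Proposition \ref{lower} shows that the integrand on the right of
\eqref{layer} is $\gtrsim1/\mu$ for $\mu\le1/4$, so the integral diverges. As
$K+1>N-1$, Lemma \ref{converse} gives $\Theta(K+1)=\infty$. Finally $|I|\le1$,
so $\Theta(p)=\infty$ for all $p\le K+1$.
\end{proof}

\begin{rem}\label{small}
With Proposition \ref{crude} in place of Corollary \ref{sublevel}, the same
argument gives $p_0\le K+N/(n+1)$ in all degrees. The proof of divergence uses
only $n\ge2$. Thus $p_0\le N$ when $n=1$, and $N+1\le p_0\le4N/3$ when $n=2$. If
$n=2$ and exactly one of the $n_i$ equals $2$, then $K$ is admissible by Example
\ref{one} and Proposition \ref{crude}, so the conclusion of Theorem \ref{main}
still holds. In the other cases with $n\le2$ and $r\ge2$, our argument does not
determine $p_0$.
\end{rem}

\end{document}
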